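\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{\bf Symmetry classification of Toda type 3D lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lattices $u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y})$ that have a higher symmetry with nonlocal variables are classified. The function $f$ is only required to depend on both neighbours. One symmetry in one characteristic direction, of any order $k\geq2$, forces the lattice to be equivalent to a linear one or to one of the six lattices of Shabat and Yamilov. It therefore implies symmetries of all orders in both directions. The proof extracts a substitution into the Toda lattice from the leading coefficients of the symmetry. Closed formulas for the symmetries of all orders are given.
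\end{abstract}

\section{Introduction}

Shabat and Yamilov \cite{SY} observed that two-dimensional lattices and coupled systems of the Davey--Stewartson type come in pairs. The system is a second order symmetry of the lattice, and the shift along the lattice is a B\"acklund transformation of the system. Their six lattices belong to the class
\begin{equation}\label{lat}
u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}),\qquad f_{u_{n+1}}\neq0,\quad f_{u_{n-1}}\neq0,
\end{equation}
and read as follows:
\begin{itemize}
\item[$(E1)$] $u_{n,xy}=e^{u_{n+1}-2u_n+u_{n-1}}$,
\item[$(E2)$] $u_{n,xy}=e^{u_{n+1}}-2e^{u_n}+e^{u_{n-1}}$,
\item[$(E3)$] $u_{n,xy}=e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}}$,
\item[$(E4)$] $u_{n,xy}=(u_{n+1}-2u_n+u_{n-1})u_{n,x}$,
\item[$(E5)$] $u_{n,xy}=(e^{u_{n+1}-u_n}-e^{u_n-u_{n-1}})u_{n,x}$,
\item[$(E6)$] $u_{n,xy}=\alpha_nu_{n,x}u_{n,y},\quad \alpha_n=\frac1{u_n-u_{n-1}}-\frac1{u_{n+1}-u_n}$.
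\end{itemize}
The last one was found independently by Ferapontov \cite{F}. Its symmetry is a typical example:
\begin{equation}\label{ex}
u_{n,t}=u_{n,xx}+2H_nu_{n,x},\qquad H_{n+1}-H_n=D_x\ln\frac{u_{n,x}}{u_{n+1}-u_n},\qquad D_yH_n=-D_x\frac{u_{n,y}}{u_n-u_{n-1}}.
\end{equation}
Nonlocal variables such as $H_n$ are the main obstacle to the symmetry approach \cite{ZS,MSY} in three dimensions; see \cite{MY,GH}.

For this reason the existing classifications use another criterion, the Darboux integrability of finite reductions. They cover the functions $f$ that are affine in each of $u_{n,x}$, $u_{n,y}$ \cite{PH,K,HK20}, and a class that admits a dispersionless limit \cite{FHKN}. They produced one more lattice,
\begin{itemize}
\item[$(E7)$] $u_{n,xy}=\alpha_n(u_{n,x}+u_n^2-1)(u_{n,y}+u_n^2-1)-2u_n(u_{n,x}+u_{n,y}+u_n^2-1)$.
\end{itemize}
Habibullin and Khakimova \cite{HK} constructed a hierarchy of symmetries for $E7$ and computed its members of orders two and three. They pointed out that neither the lattices nor the coupled systems have been classified. Later Garifullin and Habibullin \cite{GH} reduced $E7$ to $E6$ by a point transformation. They also proposed second order symmetries of finite reductions as a test for the general class \eqref{lat}, whose classification they list as unresolved.

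Here we carry out the symmetry classification of the whole class \eqref{lat}. {\bf A lattice \eqref{lat} has a higher symmetry in one characteristic direction if and only if it is equivalent to a linear lattice or to one of $E1$--$E6$} (Theorem 3). The order of the symmetry, the number of nonlocal variables and the form of their equations are not prescribed. There are three steps:

1) Deriving a substitution into the Toda lattice from an arbitrary higher symmetry (Sections 2, 3).

2) Finding all lattices that admit this substitution, and treating the case where it degenerates (Sections 4, 5).

3) Constructing symmetries of all orders for the lattices obtained, including $E7$ (Section 6).

The new part is in the first two steps. They use the idea of expanding the linearized equation in pseudodifferential operators, taken from \cite{MSY,MY}. The third step adapts the known Toda and KP flows.

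\section{Symmetries with nonlocal variables}

\textbf{2.1.} All functions are complex analytic and depend on finitely many variables. All arguments are local near generic points, and ``nonzero'' means ``not identically zero''. Subscripts denote shifts by the operator $T$, the subscript $0$ is omitted, and $\Delta=T-2+T^{-1}$. We put
\[
p=u_x,\quad q=u_y,\quad u^{(j)}=D_x^ju,\qquad a=f_p,\quad b=f_q,\quad c=f_{u_1},\quad \bar c=f_{u_{-1}}.
\]
The dynamical variables at site $m$ are $u_m$ and its pure $x$- and $y$-derivatives. A function of the dynamical variables alone is called \emph{local}. Two lattices are \emph{equivalent} if they are related by point transformations $v_n=U_n(u_n,x,y)$, scalings of $x$ and $y$, and the involutions $x\leftrightarrow y$, $n\to-n$.

\emph{Nonlocal variables} are further independent variables $w^1,w^2,\dots$ to which $D_x$ and $D_y$ are extended so that they still commute. We require that, for some fixed $r$, all $D_xw^i$ depend only on $x,y,w$ and the $u_m^{(j)}$ with $|m|\le r$. The $D_yw^i$ may depend in addition on the $q_m$ with $|m|\leq r$. A function of $x,y,w$ and the $u_m^{(j)}$ is called an \emph{$x$-function}.

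\medskip
{\bf Definition.} A \emph{symmetry in the direction of $x$} is a sequence of $x$-functions $G_n$ such that
\begin{equation}\label{lin}
D_xD_yG_n=a_nD_xG_n+b_nD_yG_n+c_nG_{n+1}+(f_u)_nG_n+\bar c_nG_{n-1},
\end{equation}
the orders of the derivatives in $G_n$ are bounded uniformly in $n$, and $G_n$ involves only sites $m$ with $\min(n,0)-r\le m\le\max(n,0)+r$. Let $k_+$ (respectively $k_-$) be the largest $j$ such that $u_m^{(j)}$ occurs in the sequence for arbitrarily large positive (negative) $m$, and $-\infty$ if there is no such $j$. The symmetry is \emph{higher} if $k_\pm\ge2$. It has \emph{order} $k$ if $k_+=k_-=k$.

\medskip
In \eqref{ex} the $w^i$ are $H_0$ and its $x$-derivatives. The other $H_n$ are eliminated by summation, and the order is 2. The same elimination works for any finite collection of variables introduced one after another by relations $(T-1)H=B$, $D_yH=A$ of this kind. This is the lattice version of the quasi-local functions of \cite{MY}, and it is the form of the symmetries in \cite{SY,HK}. The definition also allows explicit dependence on $x,y,n$. It is invariant under point transformations.

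\medskip
{\bf Lemma 1.} {\it Let $m>r$ be the rightmost site on which an $x$-function $I$ depends, and let $u_m^{(j)}$ be the highest derivative at this site in $I$. Then $D_yI$ depends on $q_m$ if $j=0$, and on $u_{m+1}^{(j-1)}$ if $j\geq1$. For local $I$ this holds for any $m$, and the analogous statement holds at the leftmost site. In particular, a local $x$-function with $D_yI=0$ is constant.}

\begin{proof}
We have $D_yu_l=q_l$. For $i\geq1$ the function $D_yu_l^{(i)}=D_x^{i-1}f_l$ involves only $q_l$, the $u_l^{(i')}$ with $i'\le i$, and the $u_{l\pm1}^{(i')}$ with $i'<i$. Its derivatives with respect to $u_{l+1}^{(i-1)}$ and $u_{l-1}^{(i-1)}$ are $c_l$ and $\bar c_l$. So the indicated variable enters exactly one term of $D_yI$.
\end{proof}

Let $\mathcal F$ be the set of functions of $x,y,w,u_m^{(j)},q_m$. Assign \emph{height} $m$ to $u_m^{(j)}$ and to $q_{m-1}$, and height $r$ to $x,y,w$. The height of a function is the largest height of its variables. The operator $D_x$ preserves $\mathcal F$ and does not increase a height that is at least $r$.

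\medskip
{\bf Lemma 2.} {\it If $\Phi\in\mathcal F$ has height $m>r$, then each $D_x^i\Phi$ contains a variable of height $m$ that occurs in no $D_x^{i'}\Phi$ with $i'<i$.}

\begin{proof}
The variables of height $m$ form the chain $q_{m-1},u_m,u_m^{(1)},\dots$. The $x$-derivative of each of them depends on the next one, because $c\ne0$, and on no later one.
\end{proof}

\noindent\textbf{2.2.} We use matrices with indices in $\mathbb Z$ whose entries are formal pseudodifferential operators in $D=D_x$. A local function stands for the diagonal matrix of its shifts, and $T$ for the matrix $(\delta_{n+1,m})$. Derivations act on operators coefficientwise. Put
\begin{equation}\label{M}
M=(D-b)^{-1}(cT+aD+f_u+\bar cT^{-1})=a+KD^{-1}+(bK-K_x)D^{-2}+\cdots,
\end{equation}
where $K=cT+K^0+\bar cT^{-1}$ and $K^0=f_u+ab-D_xa$. For $\Phi\in\mathcal F$ define
\[
\Phi_{*m}=\sum_j\frac{\partial\Phi}{\partial u_m^{(j)}}D^j+\sum_l\frac{\partial\Phi}{\partial q_l}M_{lm}.
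\]
This vanishes when $m$ exceeds the height of $\Phi$. For $m\ge r+2$ and any $x$-function $I$ we have
\[
(D_x\Phi)_{*m}=D\circ\Phi_{*m},\qquad (D_yI)_{*m}=D_y(I_{*m})+\sum_lI_{*l}M_{lm}.
\]
Indeed, both rules hold for the individual variables, and they extend by the chain rule.

Given a symmetry, let $P_{nm}=(G_n)_{*m}$. These are differential operators, and $P_{nm}=0$ for $m>\max(n,0)+r$. Let $D_t$ be the derivation of local functions given by $D_tu_n=G_n$. Apply ${*m}$ to \eqref{lin}, written as $D_x(D_yG_n)=D_tf_n$. For the matrix $Y=D_yP+PM$ with entries $(D_yG_n)_{*m}$ we get
\[
(D-b)Y=(D-b)MP+D_t\big((D-b)M\big)+(D_tb)M=(D-b)(MP+D_tM).
\]
Hence, in all columns $m\ge r+2$,
\begin{equation}\label{main}
D_yP-D_tM=MP-PM.
\end{equation}
It follows that for local $\Phi\in\mathcal F$
\begin{equation}\label{Dt}
(D_t\Phi)_{*m}=D_t(\Phi_{*m})+\sum_l\Phi_{*l}P_{lm},
\end{equation}
since this is clear for $u_n^{(j)}$ and is the equality $Y=D_tM+MP$ for $q_n$.

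From now on matrix indices are large and positive, and the lower bound for them may be raised finitely many times. Let $k=k_+\ge2$ and write
\[
P=gD^k+sD^{k-1}+zD^{k-2}+\cdots.
\]
The entries of $g,s,z$ are $x$-functions, and $g$ has nonzero columns with arbitrarily large numbers. The order of $D_tM$ is at most $0$, and it is negative if $a$ is constant. Thus \eqref{main} gives
\begin{align}
D_yg&=[a,g],\label{g}\\
D_ys&=[a,s]-kga_x+[K,g],\label{s}\\
D_yz&=[K,s]-Kg_x+[bK-K_x,g]-kgK_x\qquad\text{if $a$ is constant.}\label{z}
\end{align}

The next lemma applies to any symmetry.

\medskip
{\bf Lemma 3.} {\it Let $\varrho\in\mathcal F$ be local and nonconstant, and let $j\ge1$. Suppose that for large $n$ the derivative $D_t\varrho_n$ is a function $E_n$ of the $D_x^i\varrho_l$ with $i\le j$, $l\le n$, and of variables of bounded height. Then $k_+\le j$. Equality holds if every $E_n$ depends on $D_x^j\varrho_n$.}

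\begin{proof}
The matrix $(\varrho_{n*m})$ is nonzero, as one sees by taking $m$ equal to the height of $\varrho_n$. Write it as $\Lambda D^\mu+\cdots$ with $\Lambda\neq0$. Then $\Lambda$ is a shift invariant band matrix, so its top nonzero diagonal has no zero entries. For $\Phi=\varrho_n$ and large $m$, the left side of \eqref{Dt} has order at most $\mu+j$.

If $k_+>j$, the coefficient of $D^{\mu+k_+}$ gives $\Lambda g=0$, where $g$ is the leading coefficient of $P$. This is impossible, because a nonzero column of $g$ has a first nonzero entry. If $k_+<j$, the coefficient of $D^{\mu+j}$ gives $E\Lambda=0$, where $E_{nl}=\partial E_n/\partial(D_x^j\varrho_l)$ is lower triangular. This is impossible when $E_{nn}\ne0$.
\end{proof}

\section{A substitution into the Toda lattice}

Consider the local functions
\begin{equation}\label{rho}
\rho=b_1-b+D_x\ln c,\qquad \sigma=a_1-a+D_y\ln c.
\end{equation}
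They are invariant under point transformations. In this section the lattice has a symmetry with $k=k_+\ge2$, and $\rho$ is not constant.

\medskip\noindent
\textbf{3.1.} We first show that $P$ is lower triangular. Fix a large $N$ and put $\tau_n=c_Nc_{N+1}\cdots c_{n-1}$. Then
\[
A_n:=\tau_{n+1}M_{n,n+1}^{-1}\tau_n^{-1}=D-\beta_n,\qquad \beta_n=b_n+D_x\ln\tau_n,\qquad \beta_{n+1}-\beta_n=\rho_n .
\]
Since $\rho$ is not constant, the height of $\beta_n$ is strictly increasing for large $n$.

Suppose that $P_{n,n+d}\neq0$ for some $d\ge1$ and arbitrarily large $n$. Take the largest such $d$; it is at most $r$. With $\Pi_n=\tau_nP_{n,n+d}\tau_{n+d}^{-1}$, the entry $(n,n+d+1)$ of \eqref{main} reads
\[
\Pi_{n+1}A_{n+d}=A_n\Pi_n .
\]
So all $\Pi_n$ with $n\geq N$ are nonzero. By induction, their coefficients are differential polynomials in the coefficients of $\Pi_N$ and in the $\beta_l$ with $l<n+d$. For large $n$ the coefficients of
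\[
A_n\Pi_n=\pi_jD^j+\dots+\pi_0,\qquad j\ge1,\quad \pi_j\ne0,
\]
therefore have smaller height than $\beta_{n+d}$. The remainder of this operator on right division by $D-\beta_{n+d}$ is $\pi_jD_x^{j-1}\beta_{n+d}$ plus a polynomial in the $\pi_i$ and lower derivatives of $\beta_{n+d}$. By Lemma 2 it is nonzero. This contradiction shows that $P_{nm}=0$ for $m>n$.

\medskip\noindent
\textbf{3.2.} The entry $(n,n+1)$ of \eqref{main} is now
\begin{equation}\label{sup}
-D_tM_{n,n+1}=M_{n,n+1}P_{n+1,n+1}-P_{nn}M_{n,n+1}.
\end{equation}
Its left side has negative order. The coefficients of $D^{k-1}$ and $D^{k-2}$ show that $\gamma=g_{nn}$ does not depend on $n$, and that
\begin{equation}\label{ss}
s_{n+1,n+1}-s_{nn}=\gamma_x+k\gamma D_x\ln c_n .
\end{equation}
In terms of $\tilde P_n=\tau_nP_{nn}\tau_n^{-1}+D_t\ln\tau_n$, equation \eqref{sup} becomes
\begin{equation}\label{div}
A_n\tilde P_n=\tilde P_{n+1}A_n+D_t\beta_n .
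\end{equation}
Thus $\tilde P_{n+1}$ and $D_t\beta_n$ are the quotient and the remainder in a right division by $A_n$.

We claim that $\gamma\ne0$. Otherwise $\tilde P_N$ has order at most $k-1$. Give weight $1$ to $D$ and to the $\beta_l$, and weight $i$ to the coefficient of $D^{k-1-i}$ in $\tilde P_N$. By \eqref{div} and induction, $D_t\beta_n$ is a differential polynomial of weight $k$ in these coefficients and $\beta_N,\dots,\beta_n$. It contains derivatives of the $\beta_l$ of order at most $k-1$. Lemma 3 with $\varrho=\rho$ then gives $k_+\le k-1$, a contradiction.

Since $s$ and $\gamma$ are $x$-functions, \eqref{ss} now shows that $D_x\ln c$ does not depend on $q$.

\medskip\noindent
\textbf{3.3.} The diagonal of \eqref{g} gives $D_y\gamma=0$. Put
\[
h_n=\frac{c_n\,g_{n+1,n}}{k\gamma}.
\]
The entry $(n+1,n)$ of \eqref{g} and the entry $(n,n)$ of \eqref{s} read
\[
D_yh_n=\sigma_nh_n,\qquad h_n-h_{n-1}=\frac{D_ys_{nn}}{k\gamma}+D_xa_n .
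\]
Taking the difference in $n$ of the second relation and using \eqref{ss}, we find
\begin{equation}\label{hh}
h_{n+1}-2h_n+h_{n-1}=D_x\sigma_n .
\end{equation}

Suppose that $\sigma$ is also nonconstant. Apply $1$, $D_y$ and $D_y^2$ to \eqref{hh}. This gives a linear system for $h_{n-1},h_n,h_{n+1}$ with local right side. Its columns are proportional to $(1,\ \sigma_l,\ D_y\sigma_l+\sigma_l^2)$, $l=n-1,n,n+1$. By Lemma 2 with $x\leftrightarrow y$, the entry containing $D_y\sigma_{n+1}$ involves a variable that is absent from the other entries. Its cofactor is a nonzero multiple of $\sigma_n-\sigma_{n-1}$. So the determinant is nonzero, and by Cramer's rule $h_n=T^nh$ for one local function $h$.

If $h=0$, then $D_x\sigma=0$. In that case $\sigma$ contains no $p_m$, and it is constant by Lemma 1 with $x\leftrightarrow y$. Hence $h\neq0$. The nonlocal variables have disappeared, and we have proved

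\medskip
{\bf Theorem 1.} {\it Let the lattice \eqref{lat} have a higher symmetry in the direction of $x$, and let $\rho$ and $\sigma$ be nonconstant. Then $D_x\ln c$ does not depend on $q$. Moreover, there is a local function $h\ne0$ such that $h/c$ is an $x$-function and
\begin{equation}\label{toda}
D_y\ln h=\sigma,\qquad D_x\sigma=\Delta h .
\end{equation}
In particular, $\ln h$ satisfies the Toda lattice $E2$.}

\section{Classification in the nondegenerate case}

Assume the hypotheses of Theorem 1. They persist under any point transformation that keeps the lattice in the form \eqref{lat}, so the theorem may be applied again after each such change. We will use the following observation: if $f_{pq}$ depends only on $u$, then the change $v=U(u)$ with $U''=-f_{pq}U'$ makes it zero.

\medskip
{\bf Lemma 4.} {\it If $D_x\ln c$ does not depend on $q$, then either $c_q=0$, or
\[
f=(q+\theta(u))\,\phi(u_1,u,u_{-1},p)-\theta'(u)p,\qquad\text{that is,}\qquad D_x\ln(q+\theta)=\phi .
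\]
In the second case $\theta$ can be made constant by a change $v=U(u)$.}

\begin{proof}
Let $l=\ln c$. In $\partial_qD_xl=0$ the coefficients of $p_1,p_{-1},u^{(2)}$ show that $l_q$ depends only on $u,q$. What remains is $l_{uq}p+(l_qf)_q=0$, and its $u_1$-derivative is $c_{qq}=0$. If $c_q\neq0$, then $c=c_q\,(q+\theta)$ with $\theta=\theta(u)$. Hence $D_x\ln(q+\theta)=D_xl-D_x\ln c_q$ does not depend on $q$. Finally, the change $v=U(u)$ replaces $\theta$ by $U'\theta$.
\end{proof}

The local $x$-function $\ell=\ln(h/c)$ satisfies
\begin{equation}\label{ell}
D_y\ell=a_1-a .
\end{equation}
The right side involves only $u_{-1},\dots,u_2,p,p_1,q,q_1$. Lemma 1, applied at both ends, gives $\ell=\ell(u_1,u,p_1,p)$. Differentiating \eqref{ell} with respect to $u_2$ and $u_{-1}$, we get
\begin{equation}\label{ellp}
\ell_{p_1}=T(c_p/c),\qquad \ell_p=-\bar c_p/\bar c .
\end{equation}
The function $\Delta h$ contains no second $x$-derivatives. So by \eqref{toda}, $\sigma$ contains none of the $p_i$. Since $\sigma_{p_1}=T(a_p)$, the function $f$ is affine in $p$. Then $\sigma_p=0$ says that $D_y\ln c$ does not depend on $p$, so Lemma 4 also applies with $x\leftrightarrow y$.

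\medskip\noindent
\textbf{4.1.} Let $c_p=0$. By \eqref{ellp}, $h$ does not contain $p_1$, and $h\bar c$ does not contain $p$. In $D_x\sigma=\Delta h$ the left side is affine in $p_1$, and on the right $p_1$ occurs only in $h_1$. So $h$ is affine in $p$, and so is $\bar c$. Their product is free of $p$, hence both factors are.

Thus $\ell=\ell(u_1,u)$ and $a=a(u,q)$. By \eqref{ell}, $a_q=-\ell_u$ depends only on $u$, and we make it zero. Then \eqref{ell} shows that $\ell$ and $a$ are constant. So $h=\kappa c$ with a constant $\kappa\neq0$.

\emph{Case $c_q=0$.} Here $L=\ln h$ is a nonconstant function of $u_1,u,u_{-1}$, and \eqref{toda} reads
\[
\sum_{i,j}L_{u_iu_j}p_iq_j+\sum_iL_{u_i}f_i=\Delta h .
\]
The terms containing $p_i$ give $L_{u_iu_j}=0$ and $a=0$. Hence $h=Ce^{\lambda(T)u}$ with $\lambda=\lambda_1T+\lambda_0+\lambda_{-1}T^{-1}\neq0$, and $\lambda(T)f=\Delta h$. In particular $f_q=0$.

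Write $\lambda=(T-1)^d\tilde\lambda$ with $\tilde\lambda(1)\ne0$ and $d\le2$. Then
\[
\tilde\lambda(T) f=T^{-1}(T-1)^{2-d}h+\mathrm{const}.
\]
The two Laurent polynomials here are coprime. By B\'ezout's identity, $h=\tilde\lambda(T)\chi+\mathrm{const}$ for a function $\chi$ of the $u_i$. If $\tilde\lambda$ were not a monomial, no single shift of $\chi$ would contain both extreme variables of $h$. The mixed derivative of $h$ in these variables would then vanish, which is false for an exponential. So $\tilde\lambda=\epsilon T^i$, and
\[
f=C\epsilon^{-1}T^{-1}(T-1)^{2-d}e^{\epsilon(T-1)^du}+f^0 ,
\]
where the constant $f^0$ is zero if $d=0$. For $d>0$ it is removed by $v=u-f^0xy$. After scaling, $d=0,1,2$ give $E2$, $E3$, $E1$.

\emph{Case $c_q\ne0$.} By Lemma 4, $f=\tilde q\phi-\theta'p$ with $\tilde q=q+\theta(u)$. Since $a$ is constant, $\phi_p=0$ and $\theta'=-a$. Put $\omega=\kappa\phi_{u_1}$ and $L=\ln\omega$. Then $h=\tilde q\omega$, and \eqref{toda} reads
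\[
\sum_i\phi_{u_i}\big(\tilde q_i-\theta(u_i)\big)+\sum_{i,j}L_{u_iu_j}p_iq_j+\sum_iL_{u_i}(\tilde q_i\phi_i+ap_i)=\Delta(\tilde q\omega).
\]
Again the $L_{u_i}=\lambda_i$ are constant. The coefficients of $\tilde q_1,\tilde q,\tilde q_{-1}$ and the free term give
\[
\phi_{u_1}+\lambda_1\phi_1=\omega_1,\quad \phi_u+\lambda_0\phi=-2\omega,\quad \phi_{u_{-1}}+\lambda_{-1}\phi_{-1}=\omega_{-1},\quad \sum_i\theta(u_i)\phi_{u_i}=0 .
\]
In the first equation only $\phi_{u_1}=\omega/\kappa$ can contain $u_{-1}$, so $\lambda_{-1}=0$.

If $\lambda_1=0$, the first equation makes $\omega$ constant and $\kappa=1$. Then $\phi=\omega\Delta u+\mathrm{const}$. If $\lambda_1\ne0$, its $u_2$-derivative gives $\kappa=1$. Then $\phi=(\omega-\omega_{-1})/\lambda_1$, and the third equation gives $\lambda_0=-\lambda_1$.

By the fourth equation, $\phi$ is invariant under the flow $\mathcal U_y$ of the affine vector field $-\theta(u)\partial_u$. The change $u_n=\mathcal U_y(v_n)$ therefore gives $v_{xy}=v_y\phi$. A constant added to $\Delta v$ is removed by adding a multiple of $n^2$ to $v_n$. Up to scaling we obtain $E4$ and $E5$ with $x\leftrightarrow y$.

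\medskip\noindent
\textbf{4.2.} Let $c_p\ne0$. By Lemma 4 with $x\leftrightarrow y$ we may assume that
\[
f=\tilde p\,a(u_1,u,u_{-1},q),\qquad \tilde p=p+\vartheta,\quad\vartheta=\mathrm{const}.
\]
Then $D_y\ln\tilde p=a$. By \eqref{ell} and Lemma 1, $h=\tilde p_1\omega$ with $\omega=\kappa a_{u_1}$ and a constant $\kappa$. Put $L=\ln\omega$, so that $\sigma=a_1+D_yL$.

On functions of the $u_i$ and their $y$-derivatives we have $D_x=\sum_i\tilde p_iX_i-\vartheta Z$, where
\[
Z=\sum_i\partial_{u_i},\qquad X_i=\partial_{u_i}+a_i\partial_{q_i}+\cdots,\qquad X_iD_y=(D_y+a_i)X_i,\qquad ZD_y=D_yZ .
\]
The $X_i$ are characteristic vector fields of the kind used in \cite{PH}. Equation $D_x\sigma=\Delta h$ splits into
\[
X_2\sigma=\omega_1,\qquad X_1\sigma=-2\omega,\qquad X_0\sigma=\omega_{-1},\qquad X_{-1}\sigma=0,\qquad \vartheta Z\sigma=0 .
\]
Since $X_2\sigma=\sigma_{u_2}=T(a_{u_1})$, we have $\kappa=1$. If $\vartheta\ne0$, then $Z\omega_1=\partial_{u_2}Z\sigma=0$, and so $Za_1=Z\sigma-D_yZL=0$. The change $v=u+\vartheta x$ then removes $\vartheta$. So let $f=pa$. This form is preserved by all changes $v=U(u)$.

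The equation $X_{-1}\sigma=0$ reads $(D_y+a_{-1})L_{u_{-1}}=0$. Its $u_{-2}$-derivative gives $L_{u_{-1}}=0$, because $\bar c\neq0$. With $\nu=T^{-1}L_{u_1}$, the equations for $X_1$ and $X_0$ become
\begin{align}
a_u+aa_q+(D_y+a)\nu&=-2\omega_{-1},\label{I}\\
T(a_{u_{-1}})+(D_y+a)(L_u+aL_q)&=\omega_{-1}.\label{II}
\end{align}

\emph{Case $c_q=0$.} Now $\omega=\omega(u_1,u)$. The coefficient of $q_{-1}$ in \eqref{I} gives $L_{uu_1}=0$, so $L_u$ and $\nu$ depend only on $u$. The $u_1$-derivative of \eqref{I} gives $a_q=-L_u-\nu$, and we make this function of $u$ zero. The coefficient of $q$ in \eqref{I} then shows that $\nu$ is constant. Hence $\omega=Ce^{\nu(u_1-u)}$, and \eqref{II} reads $T(a_{u_{-1}})-\nu a=\omega_{-1}$.

If $\nu=0$, this equation and \eqref{I} give $a=C\Delta u+\mathrm{const}$, which leads to $E4$. If $\nu\neq0$, its $u_{-1}$-derivative gives $a_{u_{-1}}=\omega_{-1}$. Then $a=(\omega-\omega_{-1})/\nu$, which leads to $E5$.

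\emph{Case $c_q\ne0$.} By Lemma 4 we may assume that $f=p\,\tilde q\,\varphi(u_1,u,u_{-1})$, where $\tilde q=q+\theta$ and $\theta$ is constant. Then $\omega=\tilde q\,\Omega$ with $\Omega=\varphi_{u_1}=\Omega(u_1,u)$. Put $\chi=(\ln\Omega)_u+\varphi$. Splitting \eqref{II} with respect to $\tilde q_{-1},\tilde q_1,\tilde q$, we get
\begin{equation}\label{liou}
\varphi_{u_{-1}}=\Omega_{-1},\qquad(\ln\Omega)_{uu_1}=-2\Omega,\qquad \chi_u+\varphi\chi=0,\qquad \theta Z\chi=0 .
\end{equation}
If $\theta\ne0$, the $u_{-1}$-derivative of the last equation gives $Z\Omega=0$, and hence $Z\varphi=0$. The change $v=u+\theta y$ then removes $\theta$. So let $\theta=0$.

The second equation in \eqref{liou} is Liouville's equation, with general solution
\[
\Omega=\frac{\xi'(u_1)\eta'(u)}{(\xi(u_1)-\eta(u))^2}.
\]
The form $\Omega\,du\,du_1$ is invariant under changes $v=U(u)$, so we may take $\eta(u)=u$. Integrating $\varphi_{u_1}=\Omega$ and $\varphi_{u_{-1}}=\Omega_{-1}$, we find
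\[
\varphi=R+S+\zeta(u),\qquad \chi=S-R+\zeta(u),\qquad R=\frac1{u-\xi(u_1)},\qquad S=\frac{\xi'(u)}{\xi(u)-u_{-1}} .
\]
Let $\delta=\xi''(u)/\xi'(u)$. Since $R_u=-R^2$ and $S_u=\delta S-S^2$, the third equation in \eqref{liou} reads
\[
(\delta+2\zeta)S+\zeta'+\zeta^2=0.
\]
Therefore $\zeta=-\delta/2$ and $\delta'=\delta^2/2$. The Schwarzian derivative of $\xi$ vanishes, so $\xi$ is a M\"obius map, and
\[
u_{xy}=u_xu_y\left(\frac1{u-\xi(u_1)}+\frac1{u-\xi^{-1}(u_{-1})}\right).
\]
The lattice $E6$ is M\"obius invariant. Hence the change $v_n=\xi^n(u_n)$, where $\xi^n$ is the $n$th iterate, brings this lattice to $E6$.

\section{The degenerate case}

Section 4 applies to the lattice itself and to its reflection $n\to-n$. It remains to consider the case where, for each of these two lattices, $\rho$ or $\sigma$ is constant.

Let $\rho$ be constant. The variables $u_2,q_1$ occur in \eqref{rho} only through $b_1$, so $c_q=b_{u_1}=0$ and $b_q=0$. The coefficients of $u^{(2)}$ and $p_{-1}$ give $c=c(u_1,u)$. Then $u_{-1}$ can occur only in $b$, so $b=b(u,p)$. Differentiating with respect to $p$ and $p_1$, we get
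\[
b_p=(\ln c)_u,\qquad T(b_p)=-(\ln c)_{u_1}.
\]
Thus $f_{pq}=b_p$ depends only on $u$. Once it is made zero, $c$ is constant, and then so is $b$. If $\sigma$ is constant, the same holds with $a$ in place of $b$.

The normalization $f_{pq}=0$ is common to all these cases. So we may assume that $c$, $\bar c$ and at least one of $a,b$ are constant. We show that $f$ is then affine.

\medskip\noindent
\textbf{5.1.} Suppose that $b=b(u,q)$ is not constant. Then $a$ is constant and $\rho=b_1-b$ is not. So the results of 3.1 and 3.2 hold, with $\beta_n=b_n$ and $\tilde P_n=P_{nn}$, and $D_y\gamma=0$. Put $\mathcal D=k\gamma D_x+\gamma_x$.

We claim that if $\Phi=\Phi(u,q)$ and $\mathcal D\Phi_n$ is free of $q_n$ for large $n$, then $\Phi_q=0$. Otherwise
\[
T^n(D_x\ln\Phi_q+b)=-\frac{\gamma_x}{k\gamma}
\]
for all large $n$, so $D_x\ln\Phi_q+b$ is constant. Differentiating with respect to $u_1$ and then $p$, we get $\Phi_{qq}=\Phi_{qu}=0$. Then $b$ is constant, contrary to assumption.

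By \eqref{ss}, $s_{nn}$ has bounded height. The coefficient of $D^{k-1}$ in \eqref{div} gives
\[
z_{n+1,n+1}-z_{nn}=D_xs_{nn}+\mathcal Db_n .
\]
By the claim, $b_q=0$. The same recurrence then shows that, for large $n$, $z_{nn}$ involves only sites smaller than $n$. So $D_yz_{nn}$ is free of $q_n$. By \eqref{z}, $D_yz_{nn}+\mathcal DK^0_n$ is an $x$-function. The claim with $\Phi=K^0=f_u+ab$ now gives $b_u=0$. Thus $b$ is constant, a contradiction.

\medskip\noindent
\textbf{5.2.} We are left with $f=cu_1+\bar cu_{-1}+bq+F(u,p)$, where $c,\bar c,b$ are constant. Suppose that $F$ is not affine. Below, $\Psi$ stands for any function in $\mathcal F$ that involves no site larger than $r$.

\medskip
{\bf Lemma 5.} {\it Let $\Phi(u,p)$ be nonconstant, $n\ge r+2$ and $m<n$. Let $\Lambda\ne0$ and $\Lambda'$ be differential operators in $D_x$ whose coefficients are $x$-functions annihilated by $D_y$. Then no $x$-function $I$ satisfies
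\[
D_yI=\Lambda\Phi_n+\Lambda'\Phi_m+\Psi .
\]}

\begin{proof}
By Lemma 1, the coefficients of $\Lambda,\Lambda'$ involve no site larger than $r$, and $I$ involves only sites smaller than $n$. All $D_x^jf_{n-1}$ are affine in the variables at site $n$. Hence so is $D_yI$, and so is $\Lambda\Phi_n$. Looking at the highest derivative, we find first that $\Phi_p$ is constant and then that $\Phi_u$ is. So $\Phi=\Lambda''u+\mathrm{const}$, where $\Lambda''\neq0$ has constant coefficients.

Put $I'=I-c^{-1}\Lambda\Lambda''(p_{n-1}-bu_{n-1})$. Since $D_y(p-bu)=cu_1+\bar cu_{-1}+F$, we get
\[
D_yI'=-c^{-1}\Lambda\Lambda''F_{n-1}+\cdots.
\]
The omitted terms involve only sites smaller than $n$, do not contain $q_{n-1}$, and are affine in the variables at site $n-1$. The same argument at site $n-1$ shows that $F$ is affine, a contradiction.
\end{proof}

Let $a=F_p$ be nonconstant. By \eqref{g}, $D_y\ln g_{nm}=a_n-a_m$ whenever $g_{nm}\ne0$. By Lemma 5, $g$ is diagonal. Choose a large $n$ with $g_{nn}\ne0$. Then $D_yg_{nn}=0$, and \eqref{s} gives $D_ys_{nn}=-kg_{nn}D_xa_n$. This contradicts Lemma 5.

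Let $a$ be constant. Then $K^0=F_u+ab$ is a nonconstant function of $u$, and $D_yg=0$. By Lemma 1, the entries of $g$ involve no site larger than $r$, so \eqref{s} reads
\[
D_ys_{nm}=g_{nm}(K^0_n-K^0_m)+\Psi .
\]
By Lemma 5, $g$ is diagonal. By Lemma 1, the entries of $s$ then involve no site larger than $r$. Now \eqref{z} gives
\[
D_yz_{nn}=-\big(kg_{nn}D_x+(g_{nn})_x\big)K^0_n+\Psi ,
\]
which contradicts Lemma 5 when $g_{nn}\neq0$.

So $F$ is affine. Together with Section 4 this proves

\medskip
{\bf Theorem 2.} {\it A lattice \eqref{lat} that has a higher symmetry in the direction of $x$ is equivalent to a linear lattice or to one of $E1$--$E6$.}

\section{Construction of the symmetries}

\textbf{6.1.} The flows below are those of the Toda hierarchy \cite{UT}, written as a Darboux chain of KP operators as in \cite{D}. The substitutions between the lattices go back to \cite{SY}. We give the derivation in order to check that the flows satisfy our definition.

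Suppose that $x$-functions $\beta_n$ and the shifts $h_n$ of a local function $h\in\mathcal F$ satisfy
\begin{equation}\label{T}
D_x\ln h_n=\beta_n-\beta_{n-1},\qquad D_y\beta_n=h_{n+1}-h_n .
\end{equation}
Put $A_n=D-\beta_n$. Then $A_nh_n=h_nA_{n-1}$, and the operators $C_n=-h_nA_{n-1}^{-1}=-A_n^{-1}h_n$ satisfy $D_yA_n=C_{n+1}A_n-A_nC_n$.

Take as nonlocal variables the coefficients of $\mathcal L_0=D+\sum_{i\ge1}w_iD^{-i}$ and their $x$-derivatives, with $D_y\mathcal L_0=[C_0,\mathcal L_0]$. Define $\mathcal L_{n+1}=A_n\mathcal L_nA_n^{-1}$ for all $n\in\mathbb Z$. Then $D_y\mathcal L_n=[C_n,\mathcal L_n]$ for all $n$.

Fix $k\ge2$. Let $B_n$ be the differential part of $\mathcal L_n^k$, and let $S_n$ be its coefficient of $D^{-1}$. Define functions $\Gamma_n$, $\bar S_n$ and differential operators $Q_n$, $Q_n'$ by right division:
\[
B_n=Q_nA_n+\Gamma_n,\qquad h_nQ_{n-1}=Q_n'A_n+\bar S_n .
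\]
From $\mathcal L_{n+1}^kA_n=A_n\mathcal L_n^k$ we get $B_{n+1}A_n-A_nB_n=S_n-S_{n+1}$. Hence
\begin{equation}\label{B1}
B_{n+1}=A_nQ_n+\Gamma_n,\qquad D_x\Gamma_n=S_{n+1}-S_n .
\end{equation}
It follows that $[C_n,B_n]=Q_nh_n-h_nQ_{n-1}+C_n\Gamma_{n-1}-\Gamma_nC_n$. The equation $D_y\mathcal L_n^k=[C_n,\mathcal L_n^k]$ then gives
\begin{equation}\label{B2}
D_yB_n=Q_nh_n-h_nQ_{n-1},\qquad D_yS_n=h_n(\Gamma_n-\Gamma_{n-1}).
\end{equation}
Take remainders on right division by $A_n$ in $h_nB_n=A_nh_nQ_{n-1}+h_n\Gamma_{n-1}$ and in the first equation of \eqref{B2}. This gives
\begin{equation}\label{B3}
D_x\bar S_n=h_n(\Gamma_n-\Gamma_{n-1}),\qquad D_y\Gamma_n=\bar S_{n+1}-\bar S_n .
\end{equation}

Consider also the linear system
\begin{equation}\label{L}
\psi_{n+1}=A_n\psi_n,\qquad D_y\psi_n=-h_n\psi_{n-1}.
\end{equation}
For any of its solutions, \eqref{B1} and \eqref{B2} give
\begin{align*}
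B_{n+1}\psi_{n+1}&=A_nB_n\psi_n-(D_x\Gamma_n)\psi_n,\\
D_y(B_n\psi_n)&=-h_nB_{n-1}\psi_{n-1}-h_n(\Gamma_n-\Gamma_{n-1})\psi_{n-1}.
\end{align*}
Thus the variation
\begin{equation}\label{var}
\dot h_n=h_n(\Gamma_n-\Gamma_{n-1}),\qquad \dot\beta_n=D_x\Gamma_n,\qquad\dot\psi_n=B_n\psi_n
\end{equation}
satisfies the linearizations of \eqref{T} and \eqref{L}.

\medskip\noindent
\textbf{6.2.} The table gives the data for each lattice. A prime denotes the lattice with $x\leftrightarrow y$.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
&$h$&$\beta$ or $\psi$&$G$\\ \hline
$E1$&$e^{\Delta u}$&$\beta=p_1-p$&$G_0=W,\ \ G_{n+1}-G_n=\Gamma_n$\\
$E2$&$e^u$&$\beta_0$ nonlocal&$\Gamma-\Gamma_{-1}$\\
$E3$&$e^{u-u_{-1}}$&$\beta=p$&$\Gamma$\\
$E4$&$p$&$\beta_0$ nonlocal&$\bar S$\\
$E4'$&$q$&$\beta=u_1-u$&$S$\\
$E5$&$p_{-1}e^{u-u_{-1}}$&$\frac{\psi_1}{\psi}=-p,\ \ \frac{\psi_y}{\psi}=e^{u-u_{-1}}$&$\Gamma-\psi^{-1}B\psi$\\
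$E5'$&$qe^{u-u_{-1}}$&$\psi_n=(-1)^ne^{u_n}$&$\psi^{-1}B\psi$\\
$E6$&$\frac{p_{-1}q}{(u-u_{-1})^2}$&$\frac{\psi_1}{\psi}=\frac p{u_1-u},\ \ \frac{\psi_y}{\psi}=\frac{-q}{u-u_{-1}}$&$\psi^{-1}\big(B(u\psi)-uB\psi\big)$
\end{tabular}
\end{center}
For $E1$, $W$ is one more nonlocal variable, with $D_xW=S_0$ and $D_yW=\bar S_0$. For $E2$ and $E4$ we adjoin $\beta_0$ and its $x$-derivatives and determine the other $\beta_n$ from \eqref{T}. For $E5$ and $E6$ we adjoin $\psi_0$ and its $x$-derivatives. In the last three rows $\beta=D_x\ln\psi-\psi_1/\psi$. Direct substitution shows that \eqref{T} holds in every row, and \eqref{L} in the last three.

In the first five rows, \eqref{lin} follows from \eqref{B1}--\eqref{B3}. For example, for $E4$ it reads $D_y(D_xG/p)=\Delta G$, and this is \eqref{B3}. In the last three rows the lattice is a consequence of \eqref{T}, \eqref{L} and the following relations:
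\begin{itemize}
\item for $E5$, $p=-\psi_1/\psi$ and $e^{u-u_{-1}}=-h\psi_{-1}/\psi$;
\item for $E5'$, $\psi_n=(-1)^ne^{u_n}$;
\item for $E6$, the fact that $u_n\psi_n$ is a second solution of \eqref{L}.
\end{itemize}
Each of these relations is preserved by \eqref{var} together with $\dot u=G$. So \eqref{lin} holds here too. In every row $D_th=\dot h$.

It remains to find the order. Give weight $1$ to $D$ and $\beta_l$, and weight $i+1$ to $w_i$. Then $B_n$ and $\Gamma_n$ have weight $k$, and $S_n$ has weight $k+1$. They involve only the $\beta_l$ with $l$ between $0$ and $n$. So the $G_n$ satisfy the boundedness conditions of the definition.

For $n>0$, the right remainder $\Gamma_n$ contains $D_x^{k-1}\beta_n$ with coefficient $1$. For $n<0$, it is the left remainder in \eqref{B1} and contains this derivative with coefficient $\pm1$. Apply Lemma 3 and its reflection to $\varrho=D_x\ln h=\beta-\beta_{-1}$, for which $D_t\varrho=D_x(\Gamma-\Gamma_{-1})$. We get $k_+=k_-=k$.

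The table is closed under $x\leftrightarrow y$, so it provides symmetries in both directions. A linear lattice \eqref{lat} has constant coefficients and admits $u_{n,t}=D_x^ku_n$ and $u_{n,t}=D_y^ku_n$. Combining this with Theorem 2, we obtain the main result.

\medskip
{\bf Theorem 3.} {\it For a lattice \eqref{lat} the following are equivalent:
\begin{itemize}
\item[(a)] it has a higher symmetry in the direction of $x$ or in the direction of $y$;
\item[(b)] it has symmetries of every order $k\ge2$ in both directions;
\item[(c)] it is equivalent to a linear lattice or to one of $E1$--$E6$.
\end{itemize}}

\noindent
\textbf{6.3.} As an example we write out all these flows for $E7$. For $E6$ put
\[
\hat{\mathcal L}_n=\psi_n^{-1}\mathcal L_n\psi_n=D+H_n+V_nD^{-1}+\cdots.
\]
The last row of the table becomes
\[
u_{n,t}=(\hat{\mathcal L}_n^k)_{\ge1}u_n,\qquad \hat{\mathcal L}_{n+1}=\hat A_n\hat{\mathcal L}_n\hat A_n^{-1},\qquad \hat A_n=1+\frac{u_{n+1}-u_n}{u_{n,x}}D,
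\]
where $(\cdot)_{\geq1}$ keeps the positive powers of $D$. This is the form of the singularity manifold flows of the KP hierarchy \cite{OR}. The case $k=2$ is \eqref{ex}.

By \cite{GH}, the function $e^{2x+2y}(u_n-1)/(u_n+1)$ satisfies $E6$ exactly when $u_n$ satisfies $E7$. So the symmetry of $E7$ of order $k$ is
\[
u_{n,t}=\frac{(u_n+1)^2}{2}\,e^{-2x}(\hat{\mathcal L}_n^k)_{\ge1}\Big(e^{2x}\,\frac{u_n-1}{u_n+1}\Big),\qquad
\hat A_n=1+\frac{(u_{n+1}-u_n)(u_n+1)}{(u_{n+1}+1)(u_{n,x}+u_n^2-1)}\,D .
\]
For $k=2$ and $\bar H_n=H_n+1-u_{n,x}/(u_n+1)$ it reads
\[
u_{n,t}=u_{n,xx}+2u_nu_{n,x}+2(u_{n,x}+u_n^2-1)\bar H_n,\qquad \bar H_{n+1}-\bar H_n=D_x\ln\frac{u_{n,x}+u_n^2-1}{u_{n+1}-u_n},
\]
which may be compared with the second order symmetry in \cite{HK}.

\section*{Conclusion}

The list of Shabat and Yamilov is complete for the symmetry criterion in the class \eqref{lat}. No further lattices appear when one allows arbitrary nonlinearity in the derivatives, symmetries of any order, or symmetries in only one direction. In particular, no other essentially nonlinear lattice of this class is dual to a Davey--Stewartson type system through a symmetry of the kind defined in Section 2. The nonlocal variables do not obstruct the proof, because their equations at the origin do not affect the dependence of the symmetry on distant sites.

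We have not treated symmetries that mix $x$- and $y$-derivatives, or lattices coupled to only one neighbour. Theorem 3 also makes no claim about the different criterion of Darboux integrable reductions.

\end{document}
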